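\documentclass[pra,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}

\title{Joint statistics of intensity, slope and chirp in a generalized Gibbs ensemble in photonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrable systems are expected to relax to a Generalized Gibbs Ensemble (GGE), which is fixed by the density of states of their quasiparticles. A recent optical-fiber experiment tested this expectation on the distribution of the intensity, for which an exact prediction was available. In this study, we determine the full joint distribution of the complex field and its derivative in the GGEs of the defocusing nonlinear Schr\"odinger equation. It follows from a two-component linear integral equation whose only input is the density of states. It contains the known intensity distribution as a marginal, and it predicts the statistics of the chirp and the rate at which bright pulses occur. We also obtain a finite recursion for the average of any polynomial in the field and its derivatives, including all the moments of the optical spectrum. The derivation is entirely classical: both results are exact on finite-gap tori, and we prove their convergence in the thermodynamic limit.
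\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

A nonlinear system with many degrees of freedom can rarely be followed trajectory by trajectory. One asks instead for the statistical state reached at late times, and expects it to remember only the conserved quantities. Integrable systems have infinitely many of these, and the expected state is a Generalized Gibbs Ensemble (GGE) \cite{Rigol2007}. It is labelled by one function, the density of states $\rho(\lambda)$ of the rapidity $\lambda$. For classical waves, the same idea underlies integrable turbulence \cite{Zakharov2009} and the theory of soliton gases \cite{El2003}.

Bastianello, Tikan, Copie, Randoux and Suret \cite{Bastianello2025} tested this picture with partially coherent light in a fiber with normal dispersion. The field obeys the defocusing nonlinear Schr\"odinger (NLS) equation
\be\label{eq_nls}
i\partial_t\psi=-\partial_x^2\psi+2|\psi|^2\psi\, ,
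\ee
where $x$ is the rescaled retarded time and $t$ is proportional to the propagation distance. They extracted $\rho(\lambda)$ from single-shot records of amplitude and phase. They then found that the probability density function (PDF) of the intensity agrees with the GGE formula of Del Vecchio Del Vecchio, Bastianello, De Luca and Mussardo \cite{DelVecchio2020}, which was obtained through limits of results for quantum models \cite{Negro2013,Bastianello2018}.

The intensity PDF says nothing about how the field varies: it is unchanged by any phase modulation, and by a dilation of $x$. The rate of bright pulses, the steepness of their fronts and their chirp depend on the joint law of $\psi$ and $\partial_x\psi$. Heterodyne detection records these quantities \cite{Tikan2018}, but to our knowledge their joint law has not been computed from $\rho(\lambda)$. Other available predictions concern the kurtosis \cite{Congy2024,Tovbis2025} and the correlations of conserved densities at hydrodynamic distances \cite{Charnay2026,Lebek2026}. Congy and El \cite{Congy2026} recently obtained the intensity PDF in the semiclassical focusing case, and point to the power spectrum as the next step.

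In parallel, averages over finite-gap tori have been studied algebraically. Modulo total derivatives, they reduce to determinants of periods \cite{FFM1980,BBS1997,Nakayashiki2001}, and a quantum version of this structure governs one-point functions of descendant fields \cite{Negro2013}. The size of the classical determinants grows with the number of gaps, and each observable must first be reduced to a suitable basis.

In this work, we determine the joint law of $\psi$ and $\partial_x\psi$ directly from the density of states. The scalar integral equation used in Ref.~\cite{Bastianello2025} is replaced by a two-component one, Eq.~\eqref{eq_s}, and is recovered as a special case. The same method gives a recursion for observables with any number of derivatives. Both results rest on one identity: certain averages of the Lax matrix have vanishing periods around every spectral gap. Our results concern the stationary ensemble. We do not prove relaxation to it, and we report no experiment or simulation.

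\section{The density of states and the ensemble}
\label{sec_dos}

We write $2\psi=q+ip$ with real quadratures $q,p$, and use a subscript $x$ for derivatives. As in Ref.~\cite{Bastianello2025}, $\pi\rho(\lambda)$ is the exponential growth rate in $x$ of the solutions of the auxiliary problem
\be\label{eq_aux}
\partial_x\Psi=\tfrac12\left(q\sigma^x+p\sigma^y-i\lambda\sigma^z\right)\Psi\, .
\ee
The moments of $\rho$ are the densities of the conserved charges, starting with $\int\dd\lambda\,\rho=\av{|\psi|^2}$. We introduce the Hilbert transform and the scattering operator
\be
\cH f(\lambda)=\fint\frac{\dd\lambda'}{\pi}\frac{f(\lambda')}{\lambda-\lambda'}\, ,\qquad K=\cH\partial_\lambda\, .
\ee
The operator $K$ multiplies each Fourier mode by the modulus of its frequency. The total root density and the filling fraction are $\rho^t=\frac1{2\pi}-K\rho$ and $\vartheta=\rho/\rho^t$. Throughout, we assume that $\rho$ is a Schwartz function and that $\rho$ and $\rho^t$ are strictly positive. We denote by
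\be\label{eq_R}
R=(\vartheta^{-1}+K)^{-1}
\ee
the operator that dresses a function and multiplies it by $\vartheta$. For example, $R\,1=2\pi\rho$.

We take the GGE in its microcanonical form, with fixed actions and uniformly distributed angles, as in the finite-gap construction of soliton gases \cite{El2003,Tovbis2025}. Fields with $N$ prescribed spectral gaps form an $N$-dimensional torus. They share a density of states $\rho_N$, and we write $\av{\cdots}_N$ for the uniform average over the torus. A \emph{thermodynamic sequence} is any sequence of tori such that
\be\label{eq_seq}
\rho_N\to\rho\ \text{ weakly}\, ,\qquad \sup_N\int\dd\lambda\,\lambda^{2a}\rho_N(\lambda)<\infty\quad\text{for all }a=0,1,2,\dots
\ee
No scaling of the individual gaps is imposed. GGE averages are the limits $\av{\cdots}=\lim_N\av{\cdots}_N$. In Appendix~\ref{sec_limit} we show that such sequences exist, and that every limit stated below exists and depends on $\rho$ only.

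\section{The joint statistics of field and slope}
\label{sec_joint}

The intensity PDF is obtained in Ref.~\cite{DelVecchio2020} from averages of Bessel functions. When the slope is included, the convenient observables are parabolic cylinder functions. For complex parameters $k,l,E$, define
\be\label{eq_Z}
Z(k,l,E)=\big\langle e^{kq+lp_x}\,u(p)\big\rangle\, ,\qquad u''=(E+l^2p^2)\,u\, ,\quad u(0)=1\, ,\quad u'(0)=0\, .
\ee
Let $\mathbf s=(s_1,s_2)$ be the rapidly decaying solution of the linear integral equation
\be\label{eq_s}
\vartheta^{-1}(\lambda)\,\mathbf s(\lambda)=\begin{pmatrix}1\\0\end{pmatrix}+\fint\frac{\dd\lambda'}{\pi}\frac{1}{\lambda-\lambda'}\big[\sA(\lambda')-\partial_{\lambda'}\big]\mathbf s(\lambda')\, ,\qquad
\sA(\lambda)=\begin{pmatrix}k+l\lambda&1\\E-l&-k-l\lambda\end{pmatrix},
\ee
and set
\be\label{eq_Theta}
\Theta(k,l,E)=\int\frac{\dd\lambda}{2\pi}\Big\{\big[(k+l\lambda)(k+2l\lambda)+E+l\big]s_1(\lambda)+l\lambda\,s_2(\lambda)\Big\}\, .
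\ee
Our main result is that, for all complex $k,l,E$,
\be\label{eq_main}
Z(k,l,E)=\exp\int_0^1\frac{\dd\tau}{\tau}\Big[\Theta(\tau k,\tau^2l,\tau^2E)+\Theta(-\tau k,-\tau^2l,\tau^2E)\Big]\, .
\ee
The two integral equations involved are uniquely solvable except at a discrete set of complex $\tau$, which does not contain $\tau=0$. The integral may follow any path that avoids this set, and the result does not depend on the path. If $\tau=1$ belongs to the set, the value follows by continuity.

The averages \eqref{eq_Z} determine the joint law. For imaginary $k,l,m$ with $l\neq0$, we have the convergent series
\be\label{eq_char}
\Big\langle e^{\,kq+mp+l(p_x+p^2/2)}\Big\rangle=e^{-m^2/4l}\sum_{j=0}^\infty\frac{1}{j!}\Big(\frac{m^2}{4l}\Big)^j\,Z\big(k,l,(4j+1)l\big)\, .
\ee
The left side is the characteristic function of $(q,p,p_x+p^2/2)$. Fourier inversion followed by a shift of the last variable gives the law of $(q,p,p_x)$. This is the whole law of $(\psi,\psi_x)$, because the ensemble is invariant under a global phase rotation, and a rotation removes $q_x$ from any real linear combination of $q,p,q_x,p_x$. In particular, $(\psi,\psi_x)$ converges in distribution along every thermodynamic sequence.

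The quantities of experimental interest are simple slices of this law. Write $2\psi=re^{i\theta}$, so that $r^2/4$ is the intensity, $r_x$ the slope of the amplitude and $\theta_x$ the chirp. The phase $\theta$ is uniform and independent of $(r,r_x,\theta_x)$. Moreover, $p_x=r_x$ at $\theta=\pi/2$, and $p_x=r\theta_x$ at $\theta=0$. Hence, when $(q,p,p_x)$ has a continuous density $P$,
\be\label{eq_slices}
P_{\rm slope}(r,r_x)=2\pi r\,P(0,r,r_x)\, ,\qquad P_{\rm chirp}(r,\theta_x)=2\pi r^2\,P(r,0,r\theta_x)\, .
\ee
Under the usual regularity conditions for Rice's formula \cite{Rice1945}, the mean number of times per unit $x$ that the intensity rises through the level $r^2/4$ is $2\pi r\int_0^\infty\dd v\,v\,P(0,r,v)$.

Two limits provide checks. First, take $l=E=0$ and $k=4i\kappa$. Then $s_2=0$, and Eq.~\eqref{eq_s} becomes the scalar equation of Refs.~\cite{DelVecchio2020,Bastianello2025}. Writing $S(\kappa)=\int\dd\lambda\,s_1$, Eq.~\eqref{eq_main} gives
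\be
\big\langle J_0(8\kappa|\psi|)\big\rangle=\exp\Big[-\frac{16}{\pi}\int_0^\kappa\dd\kappa'\,\kappa' S(\kappa')\Big]\, ,
\ee
whose inverse Hankel transform is the intensity PDF compared with the data in Ref.~\cite{Bastianello2025}. Second, to first order in $\rho$ we have $s_1=2\pi\rho$ and $s_2=0$, so that $\log Z=\int\dd\lambda\,\rho\,[(k+l\lambda)^2+E]$. This is the first-order value for independent plane waves with spectrum $\rho$.

\section{Higher derivatives and the optical spectrum}
\label{sec_higher}

We now consider an arbitrary polynomial $O$ in $q$, $p$ and their derivatives. We give weight $j+1$ to $\partial_x^jq$ and $\partial_x^jp$. A constant change of basis turns the matrix in Eq.~\eqref{eq_aux} into the real matrix $U$ below, and we introduce the associated Lax matrix $M$:
\be\label{eq_M}
U=\frac12\begin{pmatrix}p&\lambda+q\\q-\lambda&-p\end{pmatrix},\qquad M(\lambda)=\begin{pmatrix}A&B\\C&-A\end{pmatrix}=i\sigma^y+\sum_{j\ge1}\frac{M_j}{\lambda^j}\, ,\qquad M_x=[U,M]\, ,\quad M^2=-1\, .
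\ee
The entries of the $M_j$ are polynomials of weight $j$, and they generate all polynomial observables. For a constant traceless matrix $X$, we define a first-order differential operator $\cJ_X(z)$ on observables by
\be\label{eq_J}
\cJ_X(z)\,M(\lambda)=\frac{[X,M(\lambda)]}{2(z-\lambda)}\, ,
\ee
with the right side expanded at large $\lambda$. Acting on a given observable, it is a polynomial in $z$. Let $\cJ^0,\cJ^+,\cJ^-$ correspond to $X=\sigma^z$ and to the raising and lowering matrices $\sigma^\pm$. We need the two combinations
\begin{align}
\Delta(z)&=(\cJ^0)^2+2(\cJ^+\cJ^-+\cJ^-\cJ^+)\, ,\label{eq_Delta}\\
\cL(z)&=\tfrac12\big[B(z)+C(z)\big]\cJ^0-A(z)\,(\cJ^++\cJ^-)=\cL_+(z)-\cN/z+O(z^{-2})\, ,\label{eq_L}
\end{align}
where $\cL_+$ is the polynomial part at large $z$. The operator $\Delta$ has the form of the generating function of Gaudin Hamiltonians \cite{Sklyanin1989}. It lowers the weight by at least two, and $\cL_+$ lowers it by at least one. The operator $\cN$ preserves the weight and is easily inverted on observables without a constant term: it multiplies a monomial in the variables
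\be\label{eq_zeta}
\zeta_1=\psi\, ,\qquad \zeta_{j+1}=-i\partial_x\zeta_j+\psi^*\sum_{a=1}^{j-1}\zeta_a\zeta_{j-a}
\ee
and their conjugates by its degree.

Our second result is the following recursion. To each $O$ we attach two functions $s_O(\lambda)$ and $t_O(\lambda)$, linear in $O$, and write $s_{\Delta O}(\lambda)=\sum_j\lambda^js_{\Delta_jO}(\lambda)$, where $\Delta(z)=\sum_jz^j\Delta_j$. Then
\be\label{eq_rec}
\av{\cN O}=\int\frac{\dd\lambda}{\pi}\,s_{\Delta O}\, ,\qquad
t_O=R\big[\cH s_{\Delta O}-\av{\cL_+(\lambda)O}\big]\, ,\qquad
s_O=R\big[\av{O}+\cH t_O\big]\, .
\ee
Read from left to right, these equations fix $\av O$, $t_O$ and $s_O$ in terms of observables of lower weight, starting from $\av 1=1$. Every polynomial average is thus reached in finitely many dressings and integrations. This covers all Taylor coefficients of all equal-time correlation functions, and in particular all the moments $\av{\psi^*(-i\partial_x)^n\psi}$ of the optical spectrum.

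The first steps reproduce known results. For $O=1$ we find $t_O=0$ and $s_O=2\pi\rho$. Since $\Delta(q^2+p^2)=4$ and $\Delta(qp_x)=2z$, we obtain $\av{|\psi|^2}=\int\dd\lambda\,\rho$ and $\av{qp_x}=2\int\dd\lambda\,\lambda\rho$. For $O=q^2+p^2$ we have $t_O=8\pi R\cH\rho=4(2\pi\lambda\rho-R\lambda)$. Using $\Delta(q^2+p^2)^2=16(q^2+p^2)$, the next step gives
\be
\av{|\psi|^4}=2\int\dd\lambda\,\lambda^2\rho-\frac1\pi\int\dd\lambda\,\lambda\,(R\lambda)\, .
\ee
This is twice the energy density minus the momentum current of generalized hydrodynamics \cite{Doyon2016,Bertini2016}, as it should be.

\section{Discussion}
\label{sec_discussion}

The density of states fixes much more than the intensity histogram, and this additional content can be computed explicitly. Equations~\eqref{eq_s}--\eqref{eq_char} give the joint distribution of intensity, slope and chirp, with no adjustable parameter. Their input is the function already measured in Ref.~\cite{Bastianello2025}, and the quantities they predict can be read from the same kind of single-shot records. They therefore offer a stricter test of the GGE, sensitive to the phase of the light and to the duration of its fluctuations. Derivatives are more affected by the detector bandwidth than the intensity is, so the narrow-band, strongly nonlinear regime is the natural place to look.

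Several questions remain open. The recursion \eqref{eq_rec} gives all the moments of the optical spectrum, but we have not summed them into the spectrum itself. We have used the microcanonical GGE, and have not proved its equivalence with the canonical form $e^{-\sum_n\mu_nQ_n}$, although the known predictions are recovered. Finally, relaxation of partially coherent waves to this ensemble is not derived here, and we rely for it on the evidence of Refs.~\cite{DelVecchio2020,Bastianello2025}.

\appendix

\section{Overview of the Lax matrix and finite-gap tori}
\label{sec_lax}

In this Appendix, we collect the algebraic properties of the operators of Sec.~\ref{sec_higher} and the standard facts that we use about finite-gap fields.

\bigskip
\noindent\textbf{The Lax matrix.---} The change of basis leading to Eq.~\eqref{eq_M} is $(\sigma^x,\sigma^y,\sigma^z)\to(\sigma^x,\sigma^z,-\sigma^y)$. In components,
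\be\label{eq_ABC}
A_x=\tfrac12[(\lambda+q)C+(\lambda-q)B]\, ,\quad B_x=pB-(\lambda+q)A\, ,\quad C_x=(q-\lambda)A-pC\, ,\quad A^2+BC=-1\, .
\ee
Solving order by order,
\be\label{eq_exp}
A=\frac p\lambda-\frac{q_x}{\lambda^2}+\dots\, ,\qquad
\left.\begin{matrix}B\\C\end{matrix}\right\}=\pm1+\frac q\lambda+\frac{p_x\pm\frac12(q^2+p^2)}{\lambda^2}+\dots
\ee
The coefficients of $A$ and $D=\frac12(B+C)$ are triangularly related to the derivatives of $q$ and $p$, so they are free generators of the observables. The remaining entry is $\nu=\frac12(B-C)=(1+A^2+D^2)^{1/2}$. The variation \eqref{eq_J} preserves $M^2=-1$ and the leading term of $M$, so $\cJ_X$ is well defined. If $z$ is given weight one, $\cJ_X(z)$ lowers the total weight by exactly one.

Applying Eq.~\eqref{eq_J} twice gives $[\cJ_X,\cJ_Y]M=-[[X,Y],M]/4(z-\lambda)^2$, that is
\be\label{eq_comm}
[\cJ_X(z),\cJ_Y(z)]=\tfrac12\,\cJ'_{[X,Y]}(z)\, ,
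\ee
where a prime denotes $\partial_z$. On functions of $(q,p,p_x)$, Eqs.~\eqref{eq_J} and \eqref{eq_exp} give
\be\label{eq_Jlow}
\cJ^0=-\partial_q-z\,\partial_{p_x}\, ,\qquad \cJ^\pm=\tfrac12\left(\partial_p\pm p\,\partial_{p_x}\right)\, .
\ee

\bigskip
\noindent\textbf{The operator $\cN$.---} The operator $\cL(z)$ is $\cJ_X(z)$ with $X=X(z)=D(z)\sigma^z-A(z)\sigma^x$. Expand Eq.~\eqref{eq_J} at large $\lambda$ and extract the coefficient of $1/z$. This gives
\be
\cN M(\lambda)=\tfrac12[X(\lambda),M(\lambda)]=\nu(\lambda) M(\lambda)-i\sigma^y\, .
\ee
Thus $\cN A=\nu A$, $\cN D=\nu D$ and $\cN\nu=\nu^2-1$. It follows that $\zeta=(D+iA)/(1+\nu)$ satisfies $\cN\zeta=\zeta$, and so does the conjugate series. From Eq.~\eqref{eq_ABC} we also get $\zeta_x=i\lambda\zeta-i\psi-i\psi^*\zeta^2$. The coefficients of $\zeta=\sum_j\zeta_j\lambda^{-j}$ are therefore those of Eq.~\eqref{eq_zeta}, and $\cN$ counts the degree in them.

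\bigskip
\noindent\textbf{Finite-gap tori.---} Fix $N$ disjoint closed intervals, the gaps, with endpoints $e_1<\dots<e_{2N}$. The rest of the real line is made of bands. Let $y(z)=\prod_a(z-e_a)^{1/2}\sim z^N$, with cuts on the gaps. The smooth finite-gap fields with these gaps form an $N$-dimensional torus, on which the following holds \cite{Previato1985,Gesztesy2003}.

(i) The series $M(z)$ sums to a real polynomial matrix divided by $y(z)$. The numerators of $B$ and $C$ have degree $N$, with one zero in each gap.

(ii) The flows of the NLS hierarchy are translations of the torus. They are generated by
\be\label{eq_flow}
\partial_{t_w}M(z)=\frac{[M(w),M(z)]}{2(w-z)}\, ,
\ee
so $\av{\partial_{t_w}F}_N=0$ for every smooth $F$ and every $w$ outside the gaps. On polynomial observables, $\partial_{t_w}=A(w)\cJ^0(w)+B(w)\cJ^+(w)+C(w)\cJ^-(w)$. The uniform measure is also invariant under global phase rotations and under $\psi(x)\to\psi^*(-x)$.

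(iii) The density $\rho_N$ vanishes on the bands and is positive inside the gaps, with square-root edges. The measure $\rho_N^t=\frac1{2\pi}-K\rho_N$ is nonnegative and lives on the bands. The quasimomentum
\be\label{eq_Q}
Q_N(z)=z-2\int\dd\lambda\,\frac{\rho_N(\lambda)}{z-\lambda}
\ee
has boundary values ${\rm Im}\,Q_N=2\pi\rho_N$ and ${\rm Re}\,Q_N'=2\pi\rho_N^t$. It maps the upper half-plane onto a half-plane with $N$ vertical slits, and every such slit domain arises in this way \cite{Marchenko1975}.

\section{An identity for the periods}
\label{sec_periods}

In this Appendix we prove the following statement. Let $\phi(z)$ be a polynomial in $z$ whose coefficients are polynomial observables, and suppose that
\be\label{eq_phi}
\phi''=\Delta(z)\,\phi\, .
\ee
Then, for a loop around any gap,
\be\label{eq_period}
\oint\dd z\,\big\langle B\,(\phi'+\cJ^0\phi)-2A\,\cJ^-\phi\big\rangle_N=0\, ,
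\ee
with all quantities evaluated at $z$. The proof constructs a single-valued primitive of the integrand.

\bigskip
\noindent\textbf{Trading the spectral derivative for a flow.---} The vector $(1,n)$ with $n(z)=(i-A)/B$ is an eigenvector of $M(z)$ with eigenvalue $i$. By (i), $n$ is analytic outside the gaps. It does not vanish there, because $A=i$ would force $BC=0$. We have
\be\label{eq_An}
A=i-Bn\, ,\qquad C=2in-Bn^2\, .
\ee
Under the flow \eqref{eq_flow}, the eigenvector is transported by $M(w)/2(w-z)$, so
\be
\partial_{t_w}n(z)=\frac{C(w)-2A(w)\,n(z)-B(w)\,n(z)^2}{2(w-z)}\, .
\ee
The numerator vanishes at $w=z$ for all $z$. Differentiating this fact shows that its $w$-derivative there is $2(A+Bn)n'=2in'$. Hence $\partial_{t_w}n(z)=in'(z)$ at $w=z$.

Now treat $n$ as an independent constant and define
\be
\cG=\cJ^0+2n\cJ^-\, ,\qquad \cE=\cJ^+-n\cJ^0-n^2\cJ^-\, ,\qquad \cP=\partial_z-\cG\, .
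\ee
By Eq.~\eqref{eq_An}, the flow at $w=z$ acts on observables as $i\cG+B\cE$. Let $\chi$ be a polynomial in $z$, $n^{\pm1}$ and the observables, and substitute $n=n(z)$ after applying the operators. Invariance under the flow gives $\av{in'\partial_n\chi+(i\cG+B\cE)\chi}_N=0$. Therefore
\be\label{eq_dchi}
\frac{\dd}{\dd z}\av{\chi}_N=\av{\cP\chi+iB\,\cE\chi}_N\, .
\ee

\bigskip
\noindent\textbf{Construction of the primitive.---} The operators $(\cG,\cE,\cJ^-)$ are obtained from $(\cJ^0,\cJ^+,\cJ^-)$ by conjugating $X$ with $1+n\sigma^-$. This preserves the commutators and the quadratic combination \eqref{eq_Delta}. Equation~\eqref{eq_comm} then gives $[\cG,\cE]=\cE'$ and $[\cE,\cJ^-]=\frac12\cG'$, and hence
\be
[\cP,\cE]=0\, ,\qquad \Delta=\cG^2-\cG'+4\cE\cJ^-\, .
\ee
Since $\cP(\partial_z+\cG)=\partial_z^2+\cG'-\cG^2$, Eq.~\eqref{eq_phi} is equivalent to
\be\label{eq_closed}
\cP\big[(\partial_z+\cG)\phi\big]=\cE\big[4\cJ^-\phi\big]\, .
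\ee

This is the compatibility condition for the system
\be\label{eq_sys}
\cP\chi=4\cJ^-\phi\, ,\qquad \cE\chi=(\partial_z+\cG)\phi\, .
\ee
To see that a polynomial solution exists, put $\omega=(q-z)/n$. By Eq.~\eqref{eq_Jlow}, $\cP z=\cE\omega=1$ and $\cP\omega=\cE z=0$. Replace every generator $G$ other than $z$ and $q$ by
\be
\tilde G=\sum_{a,b\ge0}\frac{(-z)^a(-\omega)^b}{a!\,b!}\,\cP^a\cE^bG\, .
\ee
The sum is finite because $\cP$ and $\cE$ lower the weight, and $\tilde G$ is annihilated by both. The change of variables is triangular, so $z$, $\omega$ and the $\tilde G$ are polynomial coordinates. In them, $\cP$ and $\cE$ are the partial derivatives with respect to $z$ and $\omega$. Equation~\eqref{eq_closed} says that a polynomial one-form is closed, so it has a polynomial primitive $\chi$.

Inserting Eq.~\eqref{eq_sys} in Eq.~\eqref{eq_dchi} and using $Bn=i-A$, we find
\be
\frac{\dd}{\dd z}\av\chi_N=2\av{\cJ^-\phi}_N+i\big\langle B(\phi'+\cJ^0\phi)-2A\cJ^-\phi\big\rangle_N\, .
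\ee
The function $\av\chi_N$ is single-valued outside the gaps, and $\av{\cJ^-\phi}_N$ is a polynomial in $z$. This proves Eq.~\eqref{eq_period}.

\bigskip
\noindent\textbf{Two extensions.---} First, Eq.~\eqref{eq_period} also holds for solutions of Eq.~\eqref{eq_phi} that are entire functions of $(z,q,p,p_x)$. Indeed, $\partial_z^2$ and $\Delta$ both lower the total weight by two. Each homogeneous component of the Taylor series is therefore a polynomial solution, and the series converges uniformly on the loop and on the torus.

Second, the symmetry $\psi\to-\psi$ maps $(A,B,C)$ to $(-A,-C,-B)$ and $(\cJ^0,\cJ^\pm)$ to $(-\cJ^0,-\cJ^\mp)$, and leaves $\Delta$ invariant. So $\av{C(\phi'-\cJ^0\phi)+2A\cJ^+\phi}_N$ has vanishing periods too. Half the difference with Eq.~\eqref{eq_period} is
\be\label{eq_period2}
\oint\dd z\,\big\langle\nu\,\phi'+\cL\phi\big\rangle_N=0\, .
\ee

\section{From the periods to the integral equations}
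\label{sec_finite}

In this Appendix we derive our results on a fixed torus. For a function $h$, let $R_Nh$ be the function $s$ in the Sobolev space $H^{1/2}$ that vanishes on the bands and obeys $Ks=h$ inside the gaps. It exists and is unique because $(s,Ks)$ is coercive on such functions. Since smooth functions supported inside the gaps are dense among them, any of them can be used as a test function for this equation.

\bigskip
\noindent\textbf{A general step.---} Let $\mathbf V(z)$ be a vector of polynomials divided by $y(z)$, with polynomial part $\mathbf V_+(z)$ at infinity. Let $\sA(z)$ be a polynomial matrix. Suppose that $\oint\dd z\,\boldsymbol\Xi\cdot\mathbf V=0$ around each gap, for every solution of $\boldsymbol\Xi'=-\sA^T\boldsymbol\Xi$. We claim that there is a function $\mathbf s$ such that
\be\label{eq_general}
\mathbf s=R_N\big[\mathbf V_++\cH\sA\mathbf s\big]\, ,\qquad \mathbf V(z)=\mathbf V_+(z)+\int\frac{\dd\lambda}{\pi}\frac{[\sA(\lambda)-\partial_\lambda]\,\mathbf s(\lambda)}{z-\lambda}\, .
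\ee

By Cauchy's formula, $\mathbf V=\mathbf V_++\int\frac{\dd\lambda}{\pi}\,\mathbf f(\lambda)/(z-\lambda)$, where $\mathbf f$ lives on the gaps and has at worst inverse square-root singularities. Let $\mathbf s$ solve $(\sA-\partial_\lambda)\mathbf s=\mathbf f$ and vanish to the left of all gaps. Then $\partial_\lambda(\boldsymbol\Xi\cdot\mathbf s)=-\boldsymbol\Xi\cdot\mathbf f$. The integral of the right side over a gap is proportional to a period, so it is zero. Thus $\mathbf s$ vanishes on every band. It belongs to $H^{1/2}$ because of its square-root edges.

Finally, $y$ changes sign across a gap, so the two boundary values of $\mathbf V$ add up to zero there. This reads $\mathbf V_++\cH(\sA-\partial_\lambda)\mathbf s=0$ on the gaps, which is the first equation in \eqref{eq_general}.

\bigskip
\noindent\textbf{The field and its slope.---} Put $g=k+lz$ and $F=e^{kq+lp_x}$. By Eq.~\eqref{eq_Jlow}, on functions of the form $F\,f(p)$ the operators act on $f$ as
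\be
\cJ^0=-g\, ,\qquad \cJ^\pm=\tfrac12(\partial_p\pm lp)\, ,\qquad \Delta=g^2+\partial_p^2-l^2p^2\, .
\ee
Hence $\phi=\xi(z)Fu(p)$ solves Eq.~\eqref{eq_phi} whenever $\xi''=(g^2+E)\xi$. Equation~\eqref{eq_period} then says that $\boldsymbol\Xi\cdot\mathbf V$ has vanishing periods, where
\be
\boldsymbol\Xi=\begin{pmatrix}\xi'-g\xi\\-\xi\end{pmatrix},\qquad \mathbf V=\begin{pmatrix}\av{B(z)\,F\,u}_N\\ \av{A(z)\,F\,(u'-lpu)}_N\end{pmatrix}.
\ee
The equation for $\xi$ is equivalent to $\boldsymbol\Xi'=-\sA^T\boldsymbol\Xi$, with the matrix $\sA$ of Eq.~\eqref{eq_s}. Moreover $\mathbf V_+=Z_N\mathbf e_1$, where $\mathbf e_1=(1,0)$ and $Z_N$ is the average \eqref{eq_Z} on the torus. The general step gives
\be\label{eq_sN}
\mathbf s=R_N\big[Z_N\mathbf e_1+\cH\sA\mathbf s\big]\, .
\ee
Up to the factor $Z_N$, this is Eq.~\eqref{eq_s} with $R_N$ in place of $R$.

Next we expand the second equation in \eqref{eq_general} at large $z$ and compare with Eq.~\eqref{eq_exp}. With $g=k+l\lambda$ under the integrals,
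\begin{align}
\av{qFu}_N&=\int\frac{\dd\lambda}{\pi}\,(gs_1+s_2)\, ,\nonumber\\
\big\langle\big[p_x+\tfrac12(q^2+p^2)\big]Fu\big\rangle_N&=\int\frac{\dd\lambda}{\pi}\,\big[\lambda(gs_1+s_2)+s_1\big]\, ,\\
\av{pF(u'-lpu)}_N&=\int\frac{\dd\lambda}{\pi}\,\big[(E-l)s_1-gs_2\big]\, .\nonumber
\end{align}
Multiply these by $k/2$, $l$ and $1/2$, and add. The right side becomes the integral in Eq.~\eqref{eq_Theta}. If Eq.~\eqref{eq_sN} is uniquely solvable, this integral is $Z_N\Theta_N$, where $\Theta_N$ is computed with the source $\mathbf e_1$. Thus
\be\label{eq_ZTheta}
Z_N\,\Theta_N(k,l,E)=\tfrac12\big\langle F\,[(kq+2lp_x)u+pu']\big\rangle_N+\tfrac l2\av{q^2Fu}_N\, .
\ee
Change the signs of $k$ and $l$, and use the symmetry $\psi\to-\psi$. Then $Z_N$ and the first term on the right are unchanged, while the last term changes sign. On the other hand,
\be
Z_N(\tau)\equiv Z_N(\tau k,\tau^2l,\tau^2E)=\av{e^{\tau kq+\tau^2lp_x}u(\tau p)}_N
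\ee
is an entire function of $\tau$, and its derivative at $\tau=1$ is twice that first term. Adding the two versions of Eq.~\eqref{eq_ZTheta}, at rescaled parameters, gives
\be\label{eq_ode}
\tau\,\partial_\tau Z_N(\tau)=Z_N(\tau)\sum_\pm\Theta_N(\pm\tau k,\pm\tau^2l,\tau^2E)\, ,\qquad Z_N(0)=1\, .
\ee
This is Eq.~\eqref{eq_main} on the torus.

\bigskip
\noindent\textbf{The characteristic function.---} For $E=(4j+1)l$, the solution in Eq.~\eqref{eq_Z} is a Hermite function,
\be\label{eq_herm}
u=e^{lp^2/2}h_j(lp^2)\, ,\qquad h_j(X)=\sum_{a=0}^j\frac{j!}{(j-a)!}\frac{(4X)^a}{(2a)!}\, ,\qquad \sum_{j\ge0}\frac{b^j}{j!}h_j(X)=e^b\cosh\sqrt{4bX}\, .
\ee
Take $b=m^2/4l$, multiply the last identity by $e^{kq+l(p_x+p^2/2)}$ and average. The symmetry $\psi(x)\to\psi^*(-x)$ reverses $p$ at fixed $q$ and $p_x$, so $\cosh(mp)$ can be replaced by $e^{mp}$. This is Eq.~\eqref{eq_char} on the torus.

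\bigskip
\noindent\textbf{The recursion.---} Consider the finite-dimensional space of observables up to a given weight. On it, Eq.~\eqref{eq_phi} is a linear differential equation. All its solutions are polynomials in $z$, because $\Delta$ lowers the weight. Let $\boldsymbol\Xi=(\phi',-\phi)$, and let $\mathbf V$ be the pair of linear functionals
\be
V_1[O]=\av{\nu(z)\,O}_N\, ,\qquad V_2[O]=-\av{\cL(z)\,O}_N\, .
\ee
By Eq.~\eqref{eq_period2}, $\boldsymbol\Xi\cdot\mathbf V$ has vanishing periods. Also $\boldsymbol\Xi'=-\sA^T\boldsymbol\Xi$, where $\sA$ now maps a pair of functionals $(s_O,t_O)$ to $(t_O,s_{\Delta O})$. The polynomial parts of $V_1$ and $V_2$ are $\av O_N$ and $-\av{\cL_+(z)O}_N$. The first equation in \eqref{eq_general} gives the last two equations in \eqref{eq_rec}, with $R_N$ in place of $R$. The coefficient of $1/z$ in $V_2$ is $\av{\cN O}_N$, and this gives the first.

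\section{The thermodynamic limit}
\label{sec_limit}

The torus enters Appendix~\ref{sec_finite} only through $R_N$. We now show that $R_N\to R$ along any sequence obeying Eq.~\eqref{eq_seq}, and then take the limit of our formulas. Let $X_a$ be the space with squared norm $\int\dd\lambda\,(1+\lambda^2)^a|s|^2$. Constants $c_a$ do not depend on $N$.

\bigskip
\noindent\textbf{Uniform decay of the density of states.---} Since $\rho^t_N\ge0$, we have ${\rm Re}\,Q_N'\ge0$ in the upper half-plane. So ${\rm Im}\,Q_N$ increases along vertical lines, and for any $\eta>0$
\be
\rho_N(\lambda)\le\frac{\eta}{2\pi}+\int\frac{\dd\lambda'}{\pi}\frac{\eta\,\rho_N(\lambda')}{(\lambda-\lambda')^2+\eta^2}\, .
\ee
The choice $\eta=1$ bounds $\rho_N$ uniformly. For $|\lambda|\ge1$, choose $\eta=|\lambda|^{-a}$ and split the integral at $|\lambda'|=|\lambda|/2$. The bounds on the moments in Eq.~\eqref{eq_seq} then give
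\be\label{eq_env}
\rho_N(\lambda)\le c_a(1+|\lambda|)^{-a}\qquad\text{for every }a\, .
\ee
Also, $(\rho_N,K\rho_N)=\frac1{2\pi}\int\dd\lambda\,\rho_N$ is bounded. Hence $\rho_N$ is precompact in $L^2$, and $\rho_N\to\rho$ strongly.

\bigskip
\noindent\textbf{Compactness.---} We use the ground-state form of Hardy's inequality \cite{Frank2008}. It suffices to consider real functions. We have
\be
(s,Ks)=\frac1{2\pi}\iint\dd\lambda\,\dd\lambda'\,\frac{[s(\lambda)-s(\lambda')]^2}{(\lambda-\lambda')^2}\, ,
\ee
together with the elementary bound $(s-\tilde s)^2\ge(\rho-\tilde\rho)(s^2/\rho-\tilde s^2/\tilde\rho)$ for positive $\rho,\tilde\rho$. For smooth $s$ supported inside the gaps, they give
\be
(s,Ks)\ge(K\rho_N,s^2/\rho_N)=\frac1{2\pi}\int\dd\lambda\,\frac{s^2}{\rho_N}\, .
\ee
By density and Fatou's lemma, the resulting inequality holds for $s=R_Nh$. For this function $(s,Ks)=\int\dd\lambda\,hs$, and the Cauchy--Schwarz inequality yields
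\be\label{eq_bound}
\frac1{2\pi}\int\dd\lambda\,\frac{s^2}{\rho_N}\le(s,Ks)\le2\pi\int\dd\lambda\,h^2\rho_N\, .
\ee
By Eq.~\eqref{eq_env}, the $R_N$ map the unit ball of $X_{-a}$ into a set bounded in $H^{1/2}$ and in every $X_b$, uniformly in $N$. Such a set is precompact in every $X_b$.

\bigskip
\noindent\textbf{Identification of the limit.---} Let $h_N\to h$ weakly in $X_{-a}$, and let $s$ be a limit point of $s_N=R_Nh_N$. Take a smooth, compactly supported function $\varphi$. Test the equation for $s_N$ with $\varphi\rho_N$, test $K\rho_N=\frac1{2\pi}$ with $\varphi s_N$, and subtract:
\be
\big(\rho_N,[\varphi,K]\,s_N\big)=\int\dd\lambda\,\varphi\,\Big(h_N\rho_N-\frac{s_N}{2\pi}\Big)\, .
\ee
The gaps no longer appear explicitly. The commutator is bounded on $L^2$, because its Fourier kernel is bounded by a constant times $|\mu-\mu'|\,|\hat\varphi(\mu-\mu')|$. We can therefore pass to the limit, and obtain $\rho Ks+\rho^ts=\rho h$, that is $(\vartheta^{-1}+K)s=h$.

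This equation has at most one solution in $H^{1/2}$. Indeed, for $h=0$ and a cutoff $\varphi\ge0$ we have $(Ks,\varphi s)=-\int\dd\lambda\,\vartheta^{-1}\varphi s^2\le0$. Removing the cutoff gives $(s,Ks)\le0$, so $s=0$.

Hence $R$ is well defined and compact, and $R_Nh_N\to Rh$ strongly for every weakly convergent sequence $h_N$. This implies
\be\label{eq_norm}
\|R_N-R\|_{X_{-a}\to X_b}\to0\qquad\text{for all }a,b\ge0\, .
\ee

\bigskip
\noindent\textbf{The limit of the formulas.---} In the recursion \eqref{eq_rec}, polynomials belong to some $X_{-a}$, and $\cH$ is bounded on $L^2$. By Eq.~\eqref{eq_norm} and induction on the weight, $\av O_N$, $s_O$ and $t_O$ all converge, and their limits obey Eq.~\eqref{eq_rec}.

For Eq.~\eqref{eq_main}, evaluate $\sA$ at $(\pm\tau k,\pm\tau^2l,\tau^2E)$. The operators $R_N\cH\sA$ on two-component functions in $X_1$ are compact and polynomial in $\tau$. They converge in norm to $R\cH\sA$, locally uniformly in $\tau$. At $\tau=0$ they are nilpotent. By the analytic Fredholm theorem \cite{ReedSimon}, $1-R\cH\sA$ is invertible outside a discrete set of $\tau$ that does not contain $0$.

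On any compact path avoiding this set, $1-R_N\cH\sA$ is invertible for large $N$. The normalized solutions converge in $X_1$, and then in every $X_b$ by Eq.~\eqref{eq_norm}. So $\Theta_N/\tau\to\Theta/\tau$ uniformly on the path, with no singularity at $\tau=0$ because the coefficients in Eq.~\eqref{eq_Theta} are $O(\tau^2)$. Equation~\eqref{eq_ode} shows that $Z_N(\tau)$ converges to the exponential of the integral along the path. Since $Z_N(\tau)$ is entire, the maximum principle extends the convergence across the discrete set. The limit is entire and does not depend on the path. This proves Eq.~\eqref{eq_main}.

For Eq.~\eqref{eq_char}, take $k,l,m$ imaginary. The coefficients of $h_j$ in Eq.~\eqref{eq_herm} are positive, so the terms of the sum with $j>j_0$ add up in modulus to at most
\be
2^{-j_0}e^{|m|^2/2|l|}\,\big\langle\cosh(\sqrt2\,|m|\,p)\big\rangle_N=2^{-j_0}e^{|m|^2/2|l|}\,Z_N(\sqrt2\,|m|,0,0)\, ,
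\ee
where we used phase invariance. The last factor is bounded in $N$, so the series converges uniformly and its limit can be taken term by term. Finally, the laws of $(\psi,\psi_x)$ are tight because their second moments converge. Their limit points all have the characteristic function \eqref{eq_char} on the dense set $l\neq0$, so they coincide.

\bigskip
\noindent\textbf{Existence of thermodynamic sequences.---} Define $Q$ from $\rho$ as in Eq.~\eqref{eq_Q}. Since $\rho^t>0$, it maps the upper half-plane conformally onto the region above the graph of a rapidly decaying function. Draw vertical slits from the real axis up to this graph, at the points of $\delta\mathbb Z\cap[-1/\delta,1/\delta]$. By (iii), they define a torus.

The slit domain contains the image of $Q$, so $\int\dd\lambda\,\rho_N\le\int\dd\lambda\,\rho$ by monotonicity of the half-plane capacity. The heights of the slits give $\sup\rho_N\le\sup\rho$. Thus $\rho_N$ is bounded in $L^2$. The function ${\rm Re}\,Q_N=\lambda-2\pi\cH\rho_N$ is nondecreasing, and averaging it over unit intervals gives $|{\rm Re}\,Q_N-\lambda|\le\frac12+2\pi\|\rho_N\|_{L^2}$. The rapid decay of the slit heights therefore implies Eq.~\eqref{eq_env}.

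As $\delta\to0$, Carath\'eodory's kernel theorem shows that any limit of $Q_N$ is a conformal map onto the image of $Q$. Both maps are $z+o(1)$ as $z\to i\infty$, so they are equal. Hence $\rho_N\to\rho$, and Eq.~\eqref{eq_seq} holds.

\end{document}
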